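# Applied Calculi and the Pi-Calculus: Secrecy and Compositionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applied process calculi extend the pi-calculus with data, cryptography and richer channel connectivity. We ask whether a compositional encoding can remove these extensions while preserving process equivalence.

For the spi-calculus, the answer depends on the equivalence. No compositional encoding that respects the branching behaviour of closed programs preserves weak barbed congruence, even if it may diverge and use arbitrary coordinators. For may testing, a compositional and fully abstract encoding exists.

For psi-calculi, even may testing is out of reach. We exhibit a psi-calculus whose terms are just names, and whose non-transitive connectivity prevents every adequate compositional encoding from mapping strongly congruent processes to testing equivalent ones.

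## 1 Introduction

The subject of this paper is *hidden data*: data that influences an interaction although neither party can inspect it. A pi-calculus communication has none, since sender and receiver see the same names. In the spi-calculus [AG99], on the other hand, the processes

$$H_0=(\nu k)\,\overline a\langle\{0\}_k\rangle \qquad\qquad H_1=(\nu k)\,\overline a\langle\{1\}_k\rangle$$

send different messages and are nonetheless equivalent, because the key is secret. In psi-calculi [BJPV11], data can also be hidden in channels. The provenance semantics of Åman Pohjola [ÅP20] lets two private channels communicate according to an arbitrary connectivity relation, without either side learning what the other channel is.

Is this a convenience, or a gain in expressive power? Encodings of encryption in the pi-calculus have been considered since the spi-calculus was introduced [AG99, ABF18]. Baldamus, Parrow and Victor gave one that preserves the outcomes of may tests [BPV04]. They later obtained full abstraction for may testing in a calculus with data terms, by storing all data with a central manager behind a firewall [BPV05].

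Since security properties are stated as equivalences, one wants an encoding that preserves equivalence and translates each operator separately. To our knowledge, it has been unknown whether the spi-calculus has such an encoding, either for testing or for bisimulation. We answer both questions.

The obstacle for bisimulation is that a ciphertext is a *commitment*: the sender has fixed a bit that the receiver cannot yet see. If two pi-calculus senders are indistinguishable, one transcript fits both, so the transcript fixes nothing. This intuition is not yet a proof. An encoding may copy the sender, run the copy ahead to look for the key, and disclose the bit early if it finds one. We defeat all such strategies with a receiver that inspects its own encoding.

**Contributions.**

- We prove that no compositional and faithful encoding of the spi-calculus in the pi-calculus validates both weak bisimilarity and the single equation $H_0=H_1$. We assume nothing about divergence, the representation of names, or the context that translates parallel composition. (Section 4.1)
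- We prove an interpolation theorem for spi-calculus tests. From it we obtain a compositional encoding that is fully abstract for may testing, with no top-level manager. (Sections 3.3 and 4.2)
- We show that the connectivity allowed by [ÅP20] yields a psi-calculus that cannot be encoded even up to may testing. (Section 4.3)

## 2 Definitions

Our target language is the polyadic pi-calculus with mixed choice, match and mismatch:

$$A,B ::= \textstyle\sum_i\pi_i.A_i \;\big|\; A\mid B \;\big|\; (\nu a)A \;\big|\; {!A} \;\big|\; [a=b]A \;\big|\; [a\ne b]A \qquad \pi::=\overline a\langle\tilde b\rangle \;\big|\; a(\tilde b) \;\big|\; \tau$$

Sums are finite, and we use the early labelled semantics [SW01]. We write $\approx$ for weak bisimilarity, and $A\lesssim B$ if $B$ weakly simulates $A$. In a *context*, a hole may occur wherever a process may, any number of times, and under binders.

We write $A\lesssim^c B$ if $C[A]\lesssim C[B]$ for every context $C$. This preorder contains every congruence included in $\approx$. In particular, it contains weak early congruence and reduction-closed weak barbed congruence.

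**Definition 2.1 (Spi-calculus).** Terms and processes, over names $a$ and variables $x$, are

$$\begin{aligned}
M,J &::= a \;\big|\; x \;\big|\; 0 \;\big|\; (M,J) \;\big|\; \{M\}_J\\
P,Q &::= \mathbf 0 \;\big|\; \overline M\langle J\rangle.P \;\big|\; M(x).P \;\big|\; P\mid Q \;\big|\; (\nu a)P \;\big|\; {!P} \;\big|\; [M=J]P\\
&\quad\;\big|\; \mathbf{let}\ (x,x')=M\ \mathbf{in}\ P \;\big|\; \mathbf{case}\ M\ \mathbf{of}\ \{x\}_J\ \mathbf{in}\ P
\end{aligned}$$

This is the shared-key calculus of [AG99], with numerals represented by pairs: $n+1=(0,n)$. Only names work as channels. A match, pair split or decryption continues as $P$ if it succeeds, and is stuck otherwise. We abbreviate $\overline a\langle0\rangle.\mathbf 0$ to $\overline a$, and write $P\oplus Q$ for $(\nu i)(\overline i\mid i(z).P\mid i(z).Q)$ with $i,z$ not free in $P,Q$.

On closed spi-processes, $\approx$ is weak early bisimilarity with messages compared *syntactically*. It gives no secrecy: $H_0\not\approx H_1$.

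To compare processes of different calculi, fix a set $\mathcal S=\{c,w_0,w_1,y_0,y_1\}$ of names called *signals*. A process *emits* $s\in\mathcal S$ by performing an output with subject $s$. Its objects are ignored, and its bound names are chosen outside $\mathcal S$.

For $u\in\mathcal S^*$, we write $P\overset u\Longrightarrow P'$ if $P$ reaches $P'$ by emitting $u$, interleaved with $\tau$ steps. The set of all such $u$ is $\mathrm{tr}(P)$. Restricting a name outside $\mathcal S$ has no effect on this behaviour. Pi-processes are *testing congruent*, written $A\simeq^c B$, if $\mathrm{tr}(C[A])=\mathrm{tr}(C[B])$ for every $C$.

A *program* is a closed source process whose free names are all signals, used only as subjects of outputs with continuation $\mathbf 0$.

**Definition 2.2 (Encodings).** An *encoding* $[\![\cdot]\!]$ maps source syntax trees to pi-processes. It is

1. *compositional* if $[\![op(P_1,\dots,P_k)]\!]=C[[\![P_1]\!],\dots,[\![P_k]\!]]$, where $C$ depends only on the operator $op$ and on the free names and variables of the $P_i$;
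2. *adequate* if $\mathrm{tr}([\![P]\!])=\mathrm{tr}(P)$ for every program $P$;
3. *faithful* if it is adequate and, whenever $P$ is a program and $[\![P]\!]\overset u\Longrightarrow A$, there are $P\overset u\Longrightarrow P'$ and $P\overset u\Longrightarrow P''$ with $\mathrm{tr}(P')\subseteq\mathrm{tr}(A)\subseteq\mathrm{tr}(P'')$.

An operator includes its terms and binders, so $a(x).[\cdot]$ is one operator. Compositionality is Gorla's criterion [Gor10], relaxed to allow repeated holes.

Faithfulness holds if every program is weakly bisimilar to its encoding, with signals as the only visible actions. It also holds if they are only coupled similar, so choices may be resolved gradually as in [NP00].

## 3 Meta-theory

This section shows how to view an encoded parallel composition as a two-party protocol, and develops the facts we need about the spi-calculus. Section 3.3 is used only in Section 4.2.

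### 3.1 Dialogues

Let $N\supseteq\mathcal S$ be a finite set of names. A *dialogue* $\delta$ over $N$ is a finite sequence of pi-calculus output labels. Each is attributed to the left or the right side, and is marked either as received by the other side or as an emitted signal. The bound names of each label lie outside $N$ and occur in no earlier label.

The sequence $\delta_L$ consists of the left side's outputs and the inputs by which it receives the right side's outputs, in order. The sequence $\delta_R$ is symmetric. The word of emitted signals is $\mathrm{sig}(\delta)$.

**Lemma 3.1 (Dialogues).** Let $N$ contain the free names of $A$ and $B$.

1. If $\delta$ is a dialogue over $N$, $A\overset{\delta_L}\Longrightarrow X$ and $B\overset{\delta_R}\Longrightarrow Y$, then $A\mid B\overset{\mathrm{sig}(\delta)}\Longrightarrow(\nu\tilde z)(X\mid Y)$ for some $\tilde z$ outside $N$.
2. Every $u\in\mathrm{tr}(A\mid B)$ is $\mathrm{sig}(\delta)$ for some such $\delta$.
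3. If $A\lesssim A'$, then $\mathrm{tr}(A\mid B)\subseteq\mathrm{tr}(A'\mid B)$, and likewise on the right.

*Proof.* Part 1 is by induction on $\delta$. The free names of a derivative lie in $N$ or in earlier labels, so the side conditions on bound names hold.

For part 2, project a run onto the two components, choosing each extruded name fresh.

For part 3, enlarge $N$ to cover $A'$ and apply part 2. The simulation transfers $\delta_L$ to $A'$, and part 1 concludes. ∎

The next lemma moves all copies of a hole to one side of a parallel composition. It is an instance of the familiar factorisation by triggers [SW01].

**Lemma 3.2 (Factorisation).** If the distinct names $\tilde n$ include the free names of $Y$, and $p$ is fresh, then

$$C[Y]\;\approx\;(\nu p)\bigl(C[\overline p\langle\tilde n\rangle]\mid{!p(\tilde n).Y}\bigr).$$

*Proof.* For every context $D$ not containing $p$, and all substitutions $\sigma_i$ avoiding $p$, relate

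$$D[Y\sigma_1,\dots,Y\sigma_k]\quad\text{and}\quad(\nu p)\bigl(D[\overline p\langle\tilde n\sigma_1\rangle,\dots,\overline p\langle\tilde n\sigma_k\rangle]\mid{!p(\tilde n).Y}\bigr).$$

A communication on $p$ replaces an active trigger by $Y\sigma_i$, up to strong bisimilarity. It resolves no choice, because a hole is never a summand. The left process matches it by staying put.

Every other transition on the right comes from $D$ and is also available on the left. To match a transition on the left, first fire the at most two triggers involved, unfolding replications if necessary. So the relation is a weak bisimulation up to strong bisimilarity. ∎

### 3.2 Clocks

Consider deterministic machines that take no input and have an additional instruction *tick*. Let $n(e)\in\mathbb N\cup\{\infty\}$ be the number of ticks performed by machine $e$. We use two standard facts [Rog67]:

- The set $\{e:n(e)>0\}$ is recursively enumerable (r.e.), and its complement is not.
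- By Kleene's recursion theorem, the description of a machine may refer to its own index.

**Lemma 3.3 (Clocks).** There are closed spi-processes $\mathit{Clk}_e$ whose only free name is $h$, computable from $e$ and built from one finite set of operators, with the following property. If $n(e)$ is finite, $\mathit{Clk}_e$ is weakly bisimilar to $n(e)$ parallel copies of $\overline h$. Otherwise $\mathit{Clk}_e\approx{!\overline h}$.

*Proof.* Fix a universal register machine that, on input $e$, ticks whenever machine $e$ does. Represent each instruction by a replicated input on a private channel, which receives the tuple of registers and passes it to the next instruction. A test for zero is a match in parallel with a pair split. A tick also releases $\overline h$.

There is at most one message on the private channels at a time. So the $\tau$ steps are deterministic and independent of the outputs on $h$, which gives the stated bisimilarities.

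To supply the input in a variable $x$, prefix the machine with $\mathbf{let}\ (x,z)=(0,0)\ \mathbf{in}$, followed by $e$ copies of $\mathbf{let}\ (x,z)=((0,x),0)\ \mathbf{in}$. ∎

### 3.3 Interpolation

Reserve a name $\omega$ that source processes do not use. A *test* is a spi-process in which $\omega$ occurs only in subterms $\overline\omega$. A run is *successful* if it ends in a state with an output on $\omega$. A process $P$ *passes* $T$ if $P\mid T$ has a successful run of $\tau$ steps.

Our aim is to reduce a test of $P\mid Q$ to separate tests of $P$ and $Q$. We use three conventions.

- A restriction *generates* a name. The names generated in a run are distinct and not initially free, so labels need no binders.
- Names and variables are both called *atoms*. Substitutions map names to names and variables to terms. Steps are preserved by substitution, since the calculus has no negative tests.
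- We may run open processes, treating a free variable as a constant that is not a name, a pair or a ciphertext.

An open test can be closed by replacing each variable with $\{0\}_k$, for its own fresh name $k$. This does not affect the outcome: $k$ never occurs outside this term, so the term is never decrypted and equals only itself.

A term is *derivable* from a set of terms if it is obtained from them and $0$ by pairing, projection, encryption, and decryption with a derivable key.

**Definition 3.4 (Scripts).** A *script* over a finite set $N$ of names consists of:

- finite sets $O_L,O_R$ of atoms, disjoint from each other and from $N$;
- events $1,\dots,\ell$, where event $i$ has a sender in $\{L,R\}$, a channel name $a_i$ and a message $M_i$, with atoms in $N\cup O_L\cup O_R$.

For a side $Z$, let $\bar Z$ be the other side. Let $K^Z_i$ be the set of terms derivable from $N\cup O_Z\cup\{M_1,\dots,M_i\}$.

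The script is *feasible* if for each $i$ we have $a_i\in K^L_{i-1}\cap K^R_{i-1}$, and $M_i\in K^Z_{i-1}$ for the sender $Z$. It is *transparent* if, in addition, every atom occurring in an event lies in $K^L_\ell\cap K^R_\ell$.

A process with no free atoms in $O_{\bar Z}$ *plays* $Z$ if, for some substitution $\theta$ on $O_Z$, it has a run that generates no name in $N\cup O_{\bar Z}$ and has exactly $\ell$ visible actions. The $i$th action must have channel $a_i\theta$ and message $M_i\theta$. It must be an output if $Z$ is the sender, and an input otherwise.

In a feasible script, an atom of $O_Z$ can first occur only in a message sent by $Z$.

**Lemma 3.5 (Idealisation).** Let $P$ be closed, with free names in $N$. If $P$ passes the closed test $U$, there is a transparent script over $N$ in which $P$ plays $L$ and $U$ successfully plays $R$.

*Proof.* Record the communications between $P$ and $U$ in a successful run that generates no name in $N$. Let $O_L$ be the names generated by $P$. Let $O_R$ be the names generated by $U$, together with its free names outside $N\cup\{\omega\}$.

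By induction on the run, each state of side $Z$ after $i$ events has the form $V\rho$. Here the free names of $V$ lie in $N\cup O_Z\cup\{\omega\}$, and $\rho$ maps variables into $K^Z_i$. So the recorded script is feasible.

Call $\{M\}_J$ *opaque to $Z$* if $J\notin K^Z_\ell$. Induction on derivations gives:

> (†) If a subterm of a term in $K^Z_i$ is opaque to $Z$, it is a subterm of one of $M_1,\dots,M_i$.

Call a subterm $E$ of a message *sealed* if it is opaque to some side. By (†), $E$ is not opaque to the first side that sends a message containing it. Thus it is opaque to exactly one side $\bar Z$. Choose a new variable $v_E$ and add it to $O_Z$.

Let $\alpha$ replace each outermost sealed subterm $E$ of a term by $v_E$. Let $s$ be the script with messages $\alpha(M_i)$ and the enlarged sets $O_Z$. We write $\hat K^Z_i$ for its sets of derivable terms, keeping $K^Z_i$ for those of the recorded script.

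*Claim.* If $M\in K^Z_i$, then

- (a) $\alpha(M)\in\hat K^Z_i$, and
- (b) $\alpha(M')\in\hat K^Z_i$ for every subterm $\{M'\}_J$ of $M$ that is opaque to $\bar Z$.

We use induction on $i$, and then on the derivation of $M$. The cases of atoms, $0$, earlier messages, pairing and projection are immediate.

- *The message $M_i$.* Part (a) is trivial. If $Z$ sent it, then $M_i\in K^Z_{i-1}$, which gives (b). If $\bar Z$ sent it, then by (†) its subterms opaque to $\bar Z$ occur in earlier messages, which again gives (b).
- *Encryption, giving $E=\{M'\}_J$.* Side $Z$ knows $J$. So either $E$ is sealed and $v_E\in O_Z$, or $\alpha(E)=\{\alpha(M')\}_{\alpha(J)}$. Both give (a). The only new instance of (b) is (a) for $M'$.
- *Decryption of $E=\{M\}_J$.* If $E$ is opaque to $\bar Z$, then (a) follows from (b) for $E$. Otherwise $E$ is not sealed, and we decrypt $\alpha(E)$ with $\alpha(J)$. Part (b) is inherited.

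This proves the claim, and hence $s$ is feasible.

For transparency, note that $K^L_\ell\cap K^R_\ell$ contains every $M_i$. It is closed under taking components of pairs, and keys and plaintexts of ciphertexts opaque to neither side. So each atom of $\alpha(M_i)$ is $\alpha(M)$ for some $M$ in this intersection, and the claim applies.

Finally, we show that each process plays its side $Z$ of $s$. For $M\in K^Z_\ell$, let $\beta(M)$ replace the outermost subterms opaque to $Z$ by their variables, which exist by (†). Replace each state $V\rho$ of the run by $V(\beta\circ\rho)$.

Side $Z$ encrypts and decrypts only with keys in $K^Z_\ell$. So $\beta$ commutes with every construction and decomposition in the run. It also preserves equalities and fixes names. We therefore obtain a run with messages $\beta(M_i)$, successful if the original was. These messages equal $\alpha(M_i)\theta$, where $\theta$ fixes names and sends each $v_E\in O_Z$ to $\beta(E)$. ∎

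**Lemma 3.6 (Merging).** If $P$ plays $L$ and $U$ successfully plays $R$ in a feasible script, then $P$ passes $U$.

*Proof.* Let $\theta_L,\theta_R$ be the two substitutions. Rename the generated names of both runs apart from each other, from the script, and from $P$ and $U$, adjusting the substitutions accordingly.

Suppose $x\in O_Z$ first occurs in event $i$, and $y\in O_{\bar Z}$ occurs in $\theta_Z(x)$. Side $Z$ outputs $y$ in event $i$, so the first action of its run that mentions $y$ is an input $j<i$. Then $y$ occurs in $M_j$ itself. Otherwise it would occur in $\theta_Z(x')$ for some $x'\in O_Z$ in $M_j$, and $x'$ has already occurred in an output.

We can therefore define a substitution $\theta$ by recursion on first occurrences. For $x\in O_Z$, let $\theta(x)$ be $\theta_Z(x)$ with each $y\in O_{\bar Z}$ replaced by $\theta(y)$.

Apply the restriction of $\theta$ to $O_{\bar Z}$ to the run of side $Z$. This leaves the initial process unchanged, and gives action $i$ the channel $a_i\theta$ and message $M_i\theta$. The two runs now have complementary actions, and combine into a successful run of $P\mid U$. ∎

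**Theorem 3.7 (Interpolation).** From a finite set $N$ of names and a closed test $T$, one can effectively enumerate a set $\mathcal I(N,T)$ of pairs of closed tests such that, for all closed $P,Q$ with free names in $N$,

$$P\mid Q\text{ passes }T\iff\exists(T_1,T_2)\in\mathcal I(N,T).\ P\text{ passes }T_1\text{ and }Q\text{ passes }T_2.$$

*Proof.* For a transparent script $s$ and a side $Z$, let $F^Z_s$ be a process that does the following, in order.

1. It performs side $Z$ of the events. It computes each channel, and each message it sends, by following the derivations that witness feasibility. These are applied to the messages actually exchanged, using $\mathbf{let}$ and $\mathbf{case}$.
2. It computes a value $\theta(x)$ for each $x\in O_{\bar Z}$ occurring in an event, by following the derivations that witness transparency.
3. It checks by matching that the actual channels and messages were $a_i\theta$ and $M_i\theta$.
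4. For each such $x$ that is a name, it checks that $\theta(x)$ is a name, by running $\overline{\theta(x)}\mid\theta(x)(z).(\cdots)$.
5. It outputs on $\omega$.

Derivations are stable under substitution. So a process that plays $\bar Z$ can take $F^Z_s$ to completion. Conversely, if a process with no free atoms in $O_Z$ takes $F^Z_s$ to completion, the checks show that it played $\bar Z$ during step 1.

Put $T_1=F^R_s$. Let $F'$ be $F^L_s$ with an input on a fresh name $\omega'$ inserted after step 1, and put $T_2=(\nu\omega')(T\{\omega'/\omega\}\mid F')$. Close both tests as described above.

Suppose $T$ has no free atoms in $O_L$. Then $P$ passes $T_1$ iff it plays $L$, and $Q$ passes $T_2$ iff $Q\mid T$ successfully plays $R$. Enumerate the pairs $(T_1,T_2)$ for all transparent scripts over $N$ that satisfy this condition. Lemmas 3.5 and 3.6, with $U=Q\mid T$, give the equivalence. ∎

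## 4 Expressiveness

We now prove the three main results.

### 4.1 The spi-calculus up to bisimulation

**Theorem 4.1 (Separation).** There is no compositional and faithful encoding of the spi-calculus such that $[\![P]\!]\lesssim^c[\![Q]\!]$ for all closed $P,Q$ with $P\approx Q$ or $\{P,Q\}=\{H_0,H_1\}$.

Weak barbed congruence on spi-processes contains $\approx$, and equates $H_0$ with $H_1$ by the basic secrecy property of encryption [AG99, BDP02].

**Corollary 4.2.** No compositional and faithful encoding of the spi-calculus preserves reduction-closed weak barbed congruence. In particular, none is fully abstract for it.

The proof uses a variation on coin flipping by telephone [Blu83]. Let $m,d,r$ range over bits, with arithmetic modulo 2, and let $e,f$ range over machines. Define

$$\begin{aligned}
\mathit{Snd}^m_e&=(\nu k)\bigl(\overline a\langle\{m\}_k\rangle\mid(\nu h)(\mathit{Clk}_e\mid h(z).\overline b\langle k\rangle)\bigr)\\
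\mathit{Rec}^d_f&=(\nu h)\bigl(\mathit{Clk}_f\mid{!h(z).(\overline{w_0}\mid\overline{w_1})}\bigr)\mid a(x).(Q^d_0\oplus Q^d_1)\\
Q^d_r&=\overline c\mid\overline{w_r}\mid b(z).\bigl([x=\{0\}_z]\,\overline{y_r}\mid[x=\{1\}_z]\,\overline{y_{r+d}}\bigr)\\
\mathit{Sys}^{d,m}_{f,e}&=(\nu a)(\nu b)(\mathit{Rec}^d_f\mid\mathit{Snd}^m_e)
\end{aligned}$$

The sender commits to $m$, and releases the key if $e$ ever ticks. The receiver chooses $r$ and announces with $c$ that it has chosen. If it gets the key, it signals the outcome $r+dm$. It also reveals $r$ through one extra signal $w_r$, which is masked if $f$ ticks forever.

Given $d,m,f,e$, let $\Lambda_r$ be the set of words over $\{w_0,w_1,y_{r+dm}\}$ in which

- $w_r$ occurs at most $n(f)+1$ times,
- $w_{r+1}$ occurs at most $n(f)$ times, and
- $y_{r+dm}$ occurs at most $\min(1,n(e))$ times.

**Lemma 4.3.**

1. (Hiding) If $n(e)=0$, then $\mathit{Snd}^m_e\approx H_m$.
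2. (Binding) If $n(f)=\infty$, then $\mathit{Rec}^0_f\approx\mathit{Rec}^1_f$.
3. The program $\mathit{Sys}^{d,m}_{f,e}$ has the trace $c$. If $\mathit{Sys}^{d,m}_{f,e}\overset c\Longrightarrow P'$, then $\mathrm{tr}(P')$ is $\Lambda_0$ or $\Lambda_1$.

*Proof.* Part 1 follows from Lemma 3.3.

For part 2, the first component of the receiver is weakly bisimilar to ${!\overline{w_0}}\mid{!\overline{w_1}}$, which absorbs the output $\overline{w_r}$ in $Q^d_r$. Disregard that output, and let $M$ be the message received on $a$.

- If $M$ is not of the form $\{1\}_J$, the second match never succeeds. Then $Q^0_r$ and $Q^1_r$ are bisimilar.
- If $M=\{1\}_J$, the first match never succeeds. Then $Q^0_r$ and $Q^1_{r+1}$ are bisimilar.

In both cases the two receivers choose between the same two behaviours.

For part 3, $c$ becomes available exactly when $x$ has been bound to $\{m\}_k$ and one branch $Q^d_r$ has been selected. From then on no $\tau$ step disables a signal, and the remaining signals are those counted by $\Lambda_r$. ∎

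*Proof of Theorem 4.1.* Suppose such an encoding exists.

**Step 1: two parties.** The processes above are built from finitely many operators, so their encodings are built from finitely many contexts. The encodings are therefore computable from $d,m,f,e$, and their free names lie in a fixed list $\tilde n$. Moreover, there is a single context $C$ with

$$[\![\mathit{Sys}^{d,m}_{f,e}]\!]=C\bigl[[\![\mathit{Rec}^d_f]\!],[\![\mathit{Snd}^m_e]\!]\bigr].$$

For a fresh name $p$, put

$$A^d_f=C\bigl[[\![\mathit{Rec}^d_f]\!],\overline p\langle\tilde n\rangle\bigr]\qquad\qquad B^m_e={!p(\tilde n).[\![\mathit{Snd}^m_e]\!]}.$$

By Lemma 3.2, $[\![\mathit{Sys}^{d,m}_{f,e}]\!]\approx(\nu p)(A^d_f\mid B^m_e)$. All dialogues below are over $\mathcal S\cup\tilde n\cup\{p\}$. Fix a machine $e_0$ that never ticks. We have three properties.

- **(H)** If $n(e)=0$, then $B^0_{e_0}\lesssim B^m_e$.
- **(B)** If $n(f)=\infty$, then $A^0_f\lesssim A^1_f$.
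- **(C)** Suppose $\mathrm{sig}(\delta)=c$, $A^d_f\overset{\delta_L}\Longrightarrow X$ and $B^m_e\overset{\delta_R}\Longrightarrow Y$. If $n(f)<\infty$ or $n(e)>0$, then $\mathrm{tr}(X\mid Y)$ is $\Lambda_0$ or $\Lambda_1$.

Properties (H) and (B) follow from Lemma 4.3, the assumption on the encoding, and transitivity.

For (C), Lemma 3.1(1), faithfulness and Lemma 4.3(3) give $\Lambda_r\subseteq\mathrm{tr}(X\mid Y)\subseteq\Lambda_{r'}$ for some $r,r'$. Under either hypothesis $\Lambda_0$ and $\Lambda_1$ are incomparable, so $r=r'$.

**Step 2: the receiver's clock.** Pi-calculus transitions are r.e. Using the recursion theorem, we define a machine $f$ as follows.

It first searches for a dialogue $\delta$ with $\mathrm{sig}(\delta)=c$, and for processes $X,Y_*$, such that

$$A^0_f\overset{\delta_L}\Longrightarrow X\qquad\qquad B^0_{e_0}\overset{\delta_R}\Longrightarrow Y_*.$$

This search terminates, by adequacy and Lemmas 4.3(3) and 3.1(2). From now on $\delta$, $X$ and $Y_*$ are fixed.

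Call $X'$ a *candidate* if $A^1_f\overset{\delta_L}\Longrightarrow X'$. A *refutation* of $X'$ consists of bits $m,j$, a machine $e$ with $n(e)>0$, and a derivative $B^m_e\overset{\delta_R}\Longrightarrow Y$ such that

$$y_j\in\mathrm{tr}(X\mid Y)\qquad\text{and}\qquad y_{j+1}\in\mathrm{tr}(X'\mid Y).$$

All these conditions are r.e.

The machine then runs rounds $i=0,1,2,\dots$. If $i$ codes a derivation showing that some $X'$ is a candidate, the machine searches for a refutation of $X'$, and ticks when it finds one. Otherwise it ticks at once. The tick ends the round.

**Step 3: every candidate is refuted.** Suppose the search for a refutation of some $X'$ runs forever. Then $t=n(f)$ is finite. By (C), there are bits $r,r'$ with

$$w_r^{\,t+1}\in\mathrm{tr}(X\mid Y_*)\qquad\qquad w_{r'}^{\,t+1}\in\mathrm{tr}(X'\mid Y_*).$$

Let $m=r+r'+1$. Let $E$ be the set of machines $e$ for which some derivative $B^m_e\overset{\delta_R}\Longrightarrow Y$ satisfies

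$$w_r^{\,t+1}\in\mathrm{tr}(X\mid Y)\qquad\qquad w_{r'}^{\,t+1}\in\mathrm{tr}(X'\mid Y).$$

The set $E$ is r.e. If $n(e)=0$, then (H) gives a derivative $Y$ with $Y_*\lesssim Y$, so $e\in E$ by Lemma 3.1(3). Since $\{e:n(e)=0\}$ is not r.e., $E$ must also contain some $e$ with $n(e)>0$.

Take this $e$ and its $Y$, and apply (C) twice.

- With $d=0$, the word $w_r^{\,t+1}$ forces $\mathrm{tr}(X\mid Y)=\Lambda_r$, which contains $y_r$.
- With $d=1$, the word $w_{r'}^{\,t+1}$ forces $\mathrm{tr}(X'\mid Y)=\Lambda_{r'}$, which contains $y_{r'+m}=y_{r+1}$.

This is a refutation of $X'$, a contradiction. So all rounds terminate, every candidate has a refutation, and $n(f)=\infty$.

**Step 4: some candidate cannot be refuted.** Since $n(f)=\infty$, property (B) gives a candidate $X'$ with $X\lesssim X'$. Let $m,j,e,Y$ be a refutation of it. By Lemma 3.1(3), $\mathrm{tr}(X'\mid Y)$ contains both $y_j$ and $y_{j+1}$. This contradicts (C), which applies because $n(e)>0$. ∎

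The proof never decrypts. It needs only a term $\mathit{com}(m,k)$ that hides $m$ while $k$ is secret, and satisfies $\mathit{com}(0,J)\ne\mathit{com}(1,J')$ for all $J,J'$. A free hash function applied to $(m,k)$ would do. So the same argument applies to the applied pi-calculus [ABF18] with pairs and such a function.

The proof also covers the asynchronous pi-calculus with its coarser bisimilarity as target. Replace input transitions by those of Honda and Tokoro [HT91], in which $A$ becomes $A\mid\overline a\langle\tilde b\rangle$. Lemma 3.1 remains true up to structural congruence, and the rest is unchanged.

### 4.2 The spi-calculus up to may testing

Let $\sigma$ range over maps from variables to closed $\omega$-free terms that take the value $0$ almost everywhere. Put

$$\mathrm{Obs}(P)=\{(\sigma,T): T\text{ is a closed test and }P\sigma\text{ passes }T\}.$$

Write $P\simeq Q$ if $\mathrm{Obs}(P)=\mathrm{Obs}(Q)$. On closed processes, this is the testing equivalence of [AG99]. We identify pairs $(\sigma,T)$ with their numerical codes.

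**Theorem 4.4 (Full abstraction).** There is a compositional and adequate encoding of the spi-calculus such that $P\simeq Q$ iff $[\![P]\!]\simeq^c[\![Q]\!]$.

We first show that every operator acts on observations as an *enumeration operator* [Rog67].

**Lemma 4.5.** For each $k$-ary operator $op$ and finite set $N$ of names, there is an r.e. set $W$ of tuples $(o,F_1,\dots,F_k)$, with each $F_i$ finite, such that for all $P_i$ with free names in $N$,

$$o\in\mathrm{Obs}(op(P_1,\dots,P_k))\iff\exists(o,F_1,\dots,F_k)\in W.\ \forall i.\ F_i\subseteq\mathrm{Obs}(P_i).$$

*Proof.* Let $o=(\sigma,T)$, and let $N'$ extend $N$ with the names in $\sigma$ and $op$. If $T$ succeeds on its own, which is an r.e. condition, every process passes it. The other ways to pass are as follows.

- *Nil.* There are none.
- *Output $\overline M\langle J\rangle.P$.* The test weakly inputs $J\sigma$ on the name $M\sigma$ and becomes $T'$, with $(\sigma,T')\in\mathrm{Obs}(P)$.
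- *Input $M(x).P$.* The test weakly outputs some $J$ on the name $M\sigma$, extruding only names outside $N'$, and becomes $T'$, with $(\sigma[x\mapsto J],T')\in\mathrm{Obs}(P)$.
- *Match, pair split, decryption.* The operation succeeds under $\sigma$, and $(\sigma',T)\in\mathrm{Obs}(P)$, where $\sigma'$ updates $\sigma$ with the resulting bindings.
- *Restriction $(\nu a)P$.* Choose $a'$ fresh for $N'$ and $T$. Swapping $a$ and $a'$ in $(\sigma,T)$ gives an element of $\mathrm{Obs}(P)$.
- *Parallel $P\mid Q$.* Some $(T_1,T_2)\in\mathcal I(N',T)$ has $(\sigma,T_1)\in\mathrm{Obs}(P)$ and $(\sigma,T_2)\in\mathrm{Obs}(Q)$, by Theorem 3.7.
- *Replication $!P$.* Some finite number of copies of $P\sigma$ together pass $T$. Applying Theorem 3.7 once per copy reduces this to finitely many observations of $P$, and a test that must succeed on its own.

Each clause is an r.e. condition together with finitely many positive membership queries. ∎

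*Proof of Theorem 4.4.* The encoding of $P$ will be a server that confirms membership in $\mathrm{Obs}(P)$.

For a word $u=s_1\cdots s_n$ of signals, let $o_u$ be the observation with constant substitution $0$ and test $s_1(z).\cdots.s_n(z).\overline\omega$. Let $\overline u$ be the pi-process that emits $u$ in order. Fix a name $q\notin\mathcal S$. For $D\subseteq\mathbb N$, consider the following infinitary specification, in which the actions on $i,v,t$ carry no objects:

$$I_D={!(\nu i,v,t)\,\overline q\langle i,v,t\rangle.S_0}\;\Big|\sum_{u\,:\,o_u\in D}\tau.\overline u\qquad\qquad S_n=\begin{cases}i.S_{n+1}+v.\overline t&\text{if }n\in D\\ i.S_{n+1}+v.\mathbf 0&\text{otherwise.}\end{cases}$$

A client obtains three private names, sends $n$ in unary, and gets a reply iff $n\in D$. Say that a pi-process *presents* $D$ if its free names lie in $\mathcal S\cup\{q\}$ and it has the same weak labelled traces as $I_D$.

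Given an operator and the free names of its operands, take $W$ from Lemma 4.5. Translate the operator by the context

$$(\nu q_1\dots q_k)\Bigl(\prod_{j=1}^k(\nu q,\mathcal S)\bigl([\cdot]_j\mid{!q(i,v,t).\overline{q_j}\langle i,v,t\rangle}\bigr)\;\Big|\;{!\mathit{Session}}\;\Big|\;\mathit{Emit}\Bigr).$$

Its components use a subroutine $\mathit{Check}(o)$. This guesses a tuple $(o,F_1,\dots,F_k)\in W$ and then, as a client on $q_j$, obtains a reply for every element of every $F_j$.

- $\mathit{Session}$ sends fresh names $i,v,t$ on $q$. It counts inputs on $i$ until it receives one on $v$, runs $\mathit{Check}$ on the count, and then outputs on $t$.
- $\mathit{Emit}$ guesses a word $u$, runs $\mathit{Check}(o_u)$, and then emits $u$.

Both are nondeterministic register machines with communication instructions. They can be written as finite pi-calculus terms, with registers represented by private linked lists [SW01].

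We show by induction that $[\![P]\!]$ presents $\mathrm{Obs}(P)$. Labelled traces compose under parallel composition and restriction, so we may replace each operand by its specification. Every query uses its own private names. Hence queries do not interfere, and $\mathit{Check}(o)$ can finish iff the right-hand side of Lemma 4.5 holds. A wrong guess only cuts a trace short. The context therefore presents the required set.

A program $P$ has $o_u\in\mathrm{Obs}(P)$ iff $u\in\mathrm{tr}(P)$. So the encoding is adequate.

If $P\simeq Q$, their encodings have the same labelled traces. The free names of an encoding occur only as output subjects, and it receives no names from its environment. So a substitution merely relabels these traces. Equality of labelled traces under all substitutions is a congruence, and hence $[\![P]\!]\simeq^c[\![Q]\!]$.

Conversely, suppose $n\in\mathrm{Obs}(P)\setminus\mathrm{Obs}(Q)$. Then the context $(\nu\mathcal S)[\cdot]\mid q(i,v,t).\overline i^{\,n}.\overline v.t.\overline c$ can emit $c$ when filled with $[\![P]\!]$, but not when filled with $[\![Q]\!]$. ∎

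This encoding is an existence proof, and is not meant as a compiler. It may diverge, it codes source names as numbers, and it does not follow source reductions step by step.

### 4.3 Non-transitive connectivity

We now show that Theorem 4.4 does not extend to psi-calculi. We use the semantics and strong bisimilarity of [ÅP20]. Processes are *strongly congruent* if they are strongly bisimilar under all substitutions.

**Theorem 4.6.** There is a psi-calculus, with names as its only terms and with r.e. entailment, that has no compositional and adequate encoding mapping strongly congruent processes to testing congruent ones.

Its transition relation is r.e., so the obstacle is not that its programs cannot be executed. The calculus is a weighted version of the shared-medium example of [BJPV11, ÅP20].

**Definition 4.7 (Weighted channels).** Let $G$ be a binary relation on the positive integers. The terms of $\mathcal W(G)$ are names. Its assertions are finite multisets of names, with multiset sum as composition and the empty multiset as unit. Writing $\Psi(x)$ for the multiplicity of $x$, its conditions and entailment are

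$$\Psi\vdash x:n\iff\Psi(x)=n\qquad\qquad\Psi\vdash x\mathrel{\dot\to}y\iff x=y\ \text{ or }\ (\Psi(x),\Psi(y))\in G,$$

where $\dot\to$ is channel connectivity. Substitution acts by renaming.

The conditions $x:n$ make static equivalence of assertions coincide with equality, so the parameters are valid.

Let every prefix carry one fixed name $o$ as its object, which we elide. Write $(\!|x|\!)^i$ for $i$ parallel copies of the assertion $\{x\}$, and put

$$P_i=(\nu x)\bigl((\!|x|\!)^i\mid\overline x\bigr)\qquad\qquad Q_j=(\nu y)\bigl((\!|y|\!)^j\mid\underline y.\overline c\bigr).$$

The *row* of $i$ is $\{j:(i,j)\in G\}$, and *columns* are defined symmetrically. A *cover* of $G$ is a pair of uniformly r.e. families $(\mathcal A_i)$ and $(\mathcal B_j)$ such that

1. $(i,j)\in G$ iff $\mathcal A_i\cap\mathcal B_j\ne\emptyset$;
2. indices with equal rows have equal sets $\mathcal A_i$;
3. indices with equal columns have equal sets $\mathcal B_j$.

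**Lemma 4.8.** If $\mathcal W(G)$ has a compositional and adequate encoding that maps strongly congruent processes to testing congruent ones, then $G$ has a cover.

*Proof.* In an environment $\Psi$, the process $P_i$ has an output with subject $z$ exactly when $(i,\Psi(z))\in G$. Its derivative has no transitions. Its frame affects no condition on free names. So $P_i$ and $P_{i'}$ are strongly congruent if $i$ and $i'$ have equal rows. Similarly, $Q_j$ and $Q_{j'}$ are strongly congruent if $j$ and $j'$ have equal columns.

The communication rule lets $P_i$ and $Q_j$ interact iff their combined assertions entail $x\mathrel{\dot\to}y$. So the program $(\nu o)(P_i\mid Q_j)$ has the trace $c$ iff $(i,j)\in G$.

These programs use finitely many operators. As in Step 1 of Theorem 4.1, their encodings are weakly bisimilar to $(\nu p)(A_i\mid B_j)$. Here $A_i$ and $B_j$ are computable, and are obtained by placing $[\![P_i]\!]$ and $[\![Q_j]\!]$ in fixed contexts.

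Let $\mathcal A_i$ be the set of dialogues $\delta$ with $\mathrm{sig}(\delta)=c$ for which $A_i$ can perform $\delta_L$. Define $\mathcal B_j$ likewise from $B_j$ and $\delta_R$. Adequacy and Lemma 3.1 give condition 1.

Testing congruent pi-processes have the same labelled traces [BD95]. Indeed, a test can follow a given trace, using match to check known names and mismatch to check new ones. This gives conditions 2 and 3. ∎

*Proof of Theorem 4.6.* We construct an r.e. relation $G$ with no cover.

List all pairs of uniformly r.e. families effectively. For each pair $(\mathcal A,\mathcal B)$, reserve its own distinct positive integers $i,i',j_0,j_1,\dots$. Dovetail the following procedure over all pairs.

> Put every $(i,j_n)$ into $G$. Meanwhile, search for some $\delta\in\mathcal A_i\cap\mathcal B_{j_0}$. Once it is found, run rounds $n=0,1,\dots$. In round $n$, wait until $\delta$ appears in $\mathcal B_{j_{n+1}}$, and then put $(i',j_n)$ into $G$. Abandon the rounds as soon as $\delta$ appears in $\mathcal A_{i'}$.

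Suppose $(\mathcal A,\mathcal B)$ is a cover of $G$. By condition 1, some $\delta$ is found. While round $n$ is waiting, we have $\delta\in\mathcal B_{j_n}$, and neither $(i',j_n)$ nor $(i',j_{n+1})$ has entered $G$. There are three cases.

- *The rounds are abandoned during round $n$.* Then $\delta\in\mathcal A_{i'}\cap\mathcal B_{j_n}$ but $(i',j_n)\notin G$, contradicting condition 1.
- *Round $n$ waits forever.* Then $j_n$ and $j_{n+1}$ both have column $\{i\}$. Condition 3 gives $\delta\in\mathcal B_{j_{n+1}}$, so the wait ends after all.
- *Every round finishes.* Then $i$ and $i'$ have equal rows. Condition 2 gives $\delta\in\mathcal A_{i'}$, so the rounds are abandoned after all.

So $G$ has no cover, and Lemma 4.8 shows that $\mathcal W(G)$ is as required. ∎

An r.e. relation that is symmetric and transitive always has a cover: take both $\mathcal A_i$ and $\mathcal B_i$ to be the row of $i$. The construction therefore depends on the generality that [ÅP20] added to the original psi-calculi.

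## 5 Conclusion and related work

Shared-key encryption can be compiled away compositionally for may testing, but not for bisimulation. General channel connectivity cannot be compiled away for either.

The hypotheses delimit these results. Both separations concern encodings without an additional top-level context. Theorem 4.1 treats signals as actions, and does not address encodings that are correct only with respect to reductions and weak barbs. Theorem 4.4 uses the absence of negative tests in the calculus of [AG99]. Theorem 4.6 uses an entailment relation that is r.e., and we do not claim it is decidable. The proofs have not been mechanised.

The closest work is that of Baldamus, Parrow and Victor. Their translation in [BPV04] is correct for translated tests. Their fully abstract encoding in [BPV05] relies on a trusted central manager. Theorem 4.4 shows that, for the spi-calculus under may testing, no such manager is needed. Theorem 4.1 shows that, under bisimulation, no choice of contexts for the individual operators suffices.

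Other separations between name-passing calculi concern mixed choice [Pal03], polyadic synchronisation [CM03], pattern matching [Giv14] and non-monotonic composition [ÅPP16]. They exploit what one atomic step can do, or the ability to disable another process. Ours exploit what a process can keep secret, and tolerate both coordinators and divergence.

The intuition for Theorem 4.1 comes from cryptography. Commitments cannot be both perfectly hiding and perfectly binding, and composable commitments cannot be realised without setup assumptions [CF01, DDM+06]. Those results concern a protocol that implements one prescribed functionality. An encoding has no prescribed commitment phase and can explore the future behaviour of its operands, which is why we need the recursion theorem. The passage from non-ticking to ticking machines in Step 3 is the argument of the Rice–Shapiro theorem [Rog67].

Replacing undecryptable ciphertexts by placeholders, as in Lemma 3.5, resembles the patterns of Abadi and Rogaway [AR02]. Boreale, De Nicola and Pugliese [BDP02] characterise spi-calculus testing by traces relative to the environment's knowledge. Our scripts abstract both parties at once, which is what makes interpolation possible. Interpreting operators as enumeration operators follows Scott's graph model [Sco76].

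## References

- [ABF18] M. Abadi, B. Blanchet, C. Fournet. The applied pi calculus: mobile values, new names, and secure communication. *J. ACM* 65(1), 2018.
- [AG99] M. Abadi, A. D. Gordon. A calculus for cryptographic protocols: the spi calculus. *Inf. Comput.* 148(1), 1999.
- [AR02] M. Abadi, P. Rogaway. Reconciling two views of cryptography. *J. Cryptology* 15(2), 2002.
- [ÅP20] J. Åman Pohjola. Psi-calculi revisited: connectivity and compositionality. *LMCS* 16(4), 2020.
- [ÅPP16] J. Åman Pohjola, J. Parrow. The expressive power of monotonic parallel composition. *ESOP*, 2016.
- [BD95] M. Boreale, R. De Nicola. Testing equivalence for mobile processes. *Inf. Comput.* 120(2), 1995.
- [BDP02] M. Boreale, R. De Nicola, R. Pugliese. Proof techniques for cryptographic processes. *SIAM J. Comput.* 31(3), 2002.
- [BJPV11] J. Bengtson, M. Johansson, J. Parrow, B. Victor. Psi-calculi: a framework for mobile processes with nominal data and logic. *LMCS* 7(1), 2011.
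- [Blu83] M. Blum. Coin flipping by telephone. *SIGACT News* 15(1), 1983.
- [BPV04] M. Baldamus, J. Parrow, B. Victor. Spi calculus translated to π-calculus preserving may-tests. *LICS*, 2004.
- [BPV05] M. Baldamus, J. Parrow, B. Victor. A fully abstract encoding of the π-calculus with data terms. *ICALP*, 2005.
- [CF01] R. Canetti, M. Fischlin. Universally composable commitments. *CRYPTO*, 2001.
- [CM03] M. Carbone, S. Maffeis. On the expressive power of polyadic synchronisation in π-calculus. *Nordic J. Comput.* 10, 2003.
- [DDM+06] A. Datta, A. Derek, J. C. Mitchell, A. Ramanathan, A. Scedrov. Games and the impossibility of realizable ideal functionality. *TCC*, 2006.
- [Giv14] T. Given-Wilson. On the expressiveness of intensional communication. *EXPRESS/SOS*, 2014.
- [Gor10] D. Gorla. Towards a unified approach to encodability and separation results for process calculi. *Inf. Comput.* 208(9), 2010.
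- [HT91] K. Honda, M. Tokoro. An object calculus for asynchronous communication. *ECOOP*, 1991.
- [NP00] U. Nestmann, B. C. Pierce. Decoding choice encodings. *Inf. Comput.* 163(1), 2000.
- [Pal03] C. Palamidessi. Comparing the expressive power of the synchronous and asynchronous π-calculi. *MSCS* 13(5), 2003.
- [Rog67] H. Rogers. *Theory of Recursive Functions and Effective Computability.* McGraw-Hill, 1967.
- [Sco76] D. Scott. Data types as lattices. *SIAM J. Comput.* 5(3), 1976.
- [SW01] D. Sangiorgi, D. Walker. *The π-Calculus: A Theory of Mobile Processes.* Cambridge University Press, 2001.
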